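\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\BD}{\mathbf{B}(D)}
\newcommand{\Mrd}{\overline{\mathcal M}_{0,0}(\mathbb P^{r}, d)}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Moving divisors on the moduli space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cone of moving divisors on the Kontsevich space $\Mrd$ for all $r\geq d\geq 3$, and give a closed formula for the stable fixed part of every effective divisor. In degree four we determine the moving cone for every $r\geq 2$. For $r=d=4$ it is strictly smaller than the upper bound of Chen and Coskun.
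\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mori's program for the Kontsevich space $\Mrd$ asks for the base locus of each effective divisor $D$ and for the model $\operatorname{Proj}\bigoplus_{N} H^0(ND)$. Removing the stable fixed part of $D$ does not change the model. Once the effective cone is known, the next problem is therefore the following:

\emph{Find the divisorial part of the stable base locus $\BD$ for every effective divisor $D$, and describe the cone of divisors for which it is empty.}

Such divisors are called \emph{moving}. We write $\Mov_{d,r}\subset\Eff_{d,r}$ for the cones of moving and of effective $\QQ$-divisor classes, and $\langle D_1,\dots,D_k\rangle$ for the cone of non-negative combinations of $D_1,\dots,D_k$.

Assume $r\geq2$ and $d\geq3$, and put
$$h=\lfloor d/2\rfloor,\qquad \tau_k=\binom{k+1}{2}.$$
The rational Picard group of $\Mrd$ has the basis $H,\Delta_1,\dots,\Delta_h$, cf.\ \cite{P}, \cite{CHS1}. Here $H$ is the class of maps incident to a fixed linear space of codimension two, and $\Delta_k=\Delta_{k,d-k}$ is the boundary divisor with components of degrees $k$ and $d-k$. Let
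$$D_{deg}=\frac{d+1}{2d}H-\sum_{k=1}^h\frac{k(d-k)}{2d}\Delta_k .$$
For $r=d$ this is the class of the prime divisor of maps into a hyperplane, which we also call $D_{deg}$.

Coskun, Harris and Starr \cite{CHS1} proved that $\Eff_{d,r}=\langle D_{deg},\Delta_1,\dots,\Delta_h\rangle$ for $r\geq d$. In \cite{CHS2} they reduced the nef cone to that of $\overline{\mathcal M}_{0,d}/\mathfrak S_d$. Chen \cite{C} completed Mori's program for $r=d=3$. For $d=4$, Chen and Coskun \cite[Theorem 1.2]{CC} proved
\begin{equation}\label{known}
\Eff_{4,3}=\langle NI,\Delta_1,\Delta_2\rangle,\qquad \Eff_{4,2}=\langle TR,TN,\Delta_1,\Delta_2\rangle,
\end{equation}
together with the upper bound
$$\Mov_{4,4}\subset\langle NI,TR,P,Q\rangle .$$
Here $NI$ is the divisor of nodal space quartics, and $TR$ and $TN$ are the divisors of plane quartics with a triple point and with a tacnode. They are pulled back to larger $r$ by projection. The other two classes are $P=H+\Delta_1+4\Delta_2$ and $Q=3H+3\Delta_1-2\Delta_2$. Whether $Q$ is moving was left open in \cite[Remark 2.1]{CC}. Recently Massarenti \cite{M} showed that the spaces of degree four are Mori dream spaces. As far as we know, the moving cone had not been determined for any $d\geq4$.

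We solve the problem above in every degree when $r\geq d$. The answer is governed by $h+1$ classes. Define
$$G_0=h(d+2)D_{deg}+\sum_{k=1}^h\Big\lceil\frac k2\Big\rceil\Big\lceil\frac{d-k}2\Big\rceil\Delta_k,$$
$$G_j=\tau_{d-j}\Big(D_{deg}+\sum_{k=1}^j\tau_k\Delta_k\Big)+\tau_j\sum_{k=j+1}^h\tau_{d-k}\Delta_k\qquad(1\leq j\leq h).$$

\begin{theorem}\label{classes}
Let $r\geq d$ and $0\leq i\leq h$. A positive multiple of $G_i$ is the class of an effective divisor on $\Mrd$ that contains no boundary divisor and, when $r=d$, does not contain $D_{deg}$.
\end{theorem}

To state the main result, put $E_0=D_{deg}$ and $E_k=\Delta_k$ for $1\le k\le h$. Write $G_i=\sum_{k=0}^h\gamma_{ik}E_k$, and note that all $\gamma_{ik}$ are positive.

\begin{theorem}\label{main}
Let $r\geq d$ and let $D=\sum_{k=0}^hc_kE_k$ be an effective divisor on $\Mrd$. Suppose that $1\leq i\leq h$, or that $i=0$ and $r=d$. For all sufficiently divisible $N$, the multiplicity of $E_i$ in the fixed part of $|ND|$ is
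$$N\Big(c_i-\min_{0\leq k\leq h}\frac{\gamma_{ii}}{\gamma_{ik}}\,c_k\Big),$$
and the fixed part has no components other than these $E_i$. In particular, $\BD$ does not contain $E_i$ if and only if $D$ lies in the simplicial cone
$$\langle E_0,\dots,E_{i-1},G_i,E_{i+1},\dots,E_h\rangle .$$
\end{theorem}

\begin{corollary}\label{moving}
Let $D=c_0D_{deg}+\sum_{k=1}^hc_k\Delta_k$.

(i) For $r>d$, the class $D$ is moving if and only if $0\leq c_1\leq c_0$ and
\begin{equation}\label{cube}
\frac{d-k-1}{d-k+1}\,c_k\leq c_{k+1}\leq\frac{k+2}{k}\,c_k\qquad(1\leq k<h).
\end{equation}
The cone $\Mov_{d,r}$ has exactly $2^{h-1}+1$ extremal rays.

(ii) For $r=d$, the class $D$ is moving if and only if, in addition,
\begin{equation}\label{secant}
h(d+2)\,c_k\geq\Big\lceil\frac k2\Big\rceil\Big\lceil\frac{d-k}2\Big\rceil c_0\qquad(1\leq k\leq h).
\end{equation}
\end{corollary}

In degree four we can also treat $r<d$. Let $NL$ be the class of plane quartics with a node on a fixed line, and put
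$$R=H+\Delta_1=\tfrac13(Q+2\Delta_2).$$

\begin{theorem}\label{four}
The moving cones in degree four are
\begin{align*}
\Mov_{4,r}&=\langle D_{deg},\,P,\,R\rangle\qquad(r\geq5),\\
\Mov_{4,4}&=\langle NI,\,TR,\,P,\,R\rangle,\\
\Mov_{4,3}&=\langle 4NI+R,\ NI+TR,\ TR,\ P,\ R\rangle,\\
\Mov_{4,2}&=\langle 2TN+R,\ TN+2TR,\ NL,\ 8TR+P,\ P,\ R\rangle .
\end{align*}
In particular, $Q$ is not moving.
\end{theorem}

We do not determine $\Mov_{d,r}$ when $d\geq5$ and $r<d$.

The proofs use invariants of binary forms, and several ingredients have antecedents. By Kapranov \cite{K}, the rational normal curves through $d+2$ general points are parameterized by $\overline{\mathcal M}_{0,d+2}$. Testing divisors on the Kontsevich space against this family is an idea attributed to Keel. From this viewpoint, the inequalities \eqref{cube} correspond to Rulla's upper bound \cite{R} for the moving cone of $\overline{\mathcal M}_{0,d+2}/\mathfrak S_{d+2}$. Lemma~\ref{KM} is a form of a theorem of Keel and McKernan \cite{KM}. The construction of $G_0$ uses Sylvester's catalecticant and canonizant, cf.\ \cite{IK}.

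In section 2 we translate divisors into invariants and prove the inequalities they satisfy. In section 3 we construct the divisors $G_i$ and prove the results for $r\geq d$. Section 4 deals with degree four. The ground field is $\CC$, and divisor classes have rational coefficients.

\section{Invariants of binary forms}

Let $S_e$ be the space of polynomials in $x$ of degree at most $e$, regarded as binary forms of degree $e$. Write an element of $S_d^{r+1}$ as
$$f=(f_0,\dots,f_r)=\sum_{i=0}^da_ix^i,\qquad a_i=(a_{0i},\dots,a_{ri})\in\CC^{r+1}.$$
An \emph{invariant} is a non-zero homogeneous $SL_2$-invariant polynomial $F$ on $S_d^{r+1}$. It defines a divisor on the locus of maps with smooth domain, whose closure in $\Mrd$ we denote by $Z(F)$. Maps with automorphisms have codimension at least two, so they do not affect multiplicities. Every prime divisor outside the boundary has the form $Z(F)$, because its preimage is a $GL_2$-stable hypersurface. For example, $Z(\Res(f_0,f_1))$ has class $H$. For $r=d$, the determinant $\det(f_0,\dots,f_d)$ of the coefficient matrix defines $D_{deg}$.

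For $1\leq k\leq d$, give $a_{li}$ the \emph{$k$-weight} $(k-i)_+=\max(k-i,0)$. Let $v_k(F)$ be the smallest $k$-weight of a monomial of $F$. Put $\mm=(t,x)\subset\CC[[t]][x]$. For forms depending on a parameter $t$, we have
\begin{equation}\label{order}
\ord_tF(f)\geq v_k(F)\qquad\text{if }f_0,\dots,f_r\in\mm^k .
\end{equation}
Equality holds on the \emph{$k$-th test arc} $f=\sum_it^{(k-i)_+}a_ix^i$, where the $a_i$ are general. If $F$ has degree $n$, we set
$$c_0(F)=\frac n{d+1},\qquad c_k(F)=\tau_k\,c_0(F)-v_k(F)\qquad(1\leq k\leq d-1).$$

\begin{lemma}\label{dictionary}
For an invariant $F$ of degree $n$, the class of $Z(F)$ is
$$\frac n{2d}H+\sum_{k=1}^h\Big(\frac{nk^2}{2d}-v_k(F)\Big)\Delta_k=c_0(F)D_{deg}+\sum_{k=1}^hc_k(F)\Delta_k .$$
Moreover, $c_k(F)=c_{d-k}(F)$ for $1\leq k\leq d-1$.
\end{lemma}

\begin{proof}
Take the $k$-th test arc and blow up the point $x=t=0$. This gives a family of stable maps whose central fiber has two components, mapped by $\sum_{i\leq k}a_i(x/t)^i$ and $\sum_{i\geq k}a_ix^{i-k}$. That fiber is a general point of $\Delta_k$. The total space is smooth at the node, so the arc is transverse to $\Delta_k$.

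On this arc each $f_l$ has $k$ roots of the form $\xi t+O(t^2)$, with general $\xi$, which we call \emph{small}. The other $d-k$ roots have general non-zero limits. Hence $\Res(f_0,f_1)$ has order $k^2$. It follows that the rational function $F^{2d}/\Res(f_0,f_1)^n$ on $\Mrd$ has order $2d\,v_k(F)-nk^2$ along $\Delta_k$. This gives the first expression, and the second follows from the definition of $D_{deg}$.

In each monomial of $F$ the indices $i$ add up to $nd/2$, and the set of monomials is stable under $i\mapsto d-i$. Since $(i-k)_+=(k-i)_++i-k$, we get $v_{d-k}(F)=v_k(F)+n(d/2-k)$. The last claim now follows from
\begin{equation}\label{tau}
\tau_{d-k}-\tau_k=(d+1)(d/2-k).\qedhere
\end{equation}
\end{proof}

The following inequalities control the boundary divisors. They hold for every $r$.

\begin{proposition}\label{monotone}
Every invariant satisfies $(k+2)\,v_k(F)\leq k\,v_{k+1}(F)$ for $1\leq k<d$. Consequently,
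$$c_0(F)\geq\frac{c_1(F)}{\tau_1}\geq\frac{c_2(F)}{\tau_2}\geq\dots\geq\frac{c_{d-1}(F)}{\tau_{d-1}}\geq0 .$$
\end{proposition}

\begin{proof}
Since $F$ is invariant under translation of $x$, it is killed by $\sum_{i=0}^{d-1}\partial_i$, where
$$\partial_i=(i+1)\sum_la_{l,i+1}\frac{\partial}{\partial a_{li}} .$$
Grade polynomials by the pair consisting of the $(k+1)$-weight and the $k$-weight. The operator $\partial_i$ has bidegree $(-1,-1)$ for $i<k$, bidegree $(-1,0)$ for $i=k$, and bidegree $(0,0)$ for $i>k$. Let $\Phi$ be the non-zero component of $F$ with lexicographically smallest bidegree $(w,w')$. Then $w=v_{k+1}(F)$ and $w'\geq v_k(F)$. The component of bidegree $(w-1,w'-1)$ of the equation $\sum_i\partial_iF=0$ reads
$$\sum_{i<k}\partial_i\Phi=0 .$$

Now let $\mathfrak{sl}_2$ act on polynomials in the truncation $\sum_{i\leq k}a_ix^i\in S_k^{r+1}$, treating the remaining $a_i$ as constants. The raising operator is $\sum_{i<k}\partial_i$, and $a_{li}$ has weight $k-2(k-i)$. The polynomial $\Phi$ has degree $w-w'$ in $a_0,\dots,a_k$. So it is a highest weight vector of weight $k(w-w')-2w'$. This weight is non-negative, which proves the first claim. The second follows, since $\tau_{k+1}/\tau_k=(k+2)/k$, $v_1(F)\geq0$ and $v_d(F)=nd/2=\tau_dc_0(F)$.
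\end{proof}

The inequalities that control $D_{deg}$ require two lemmas.

\begin{lemma}\label{KM}
Let $m\geq 2$, and let $\Phi(z_1,\dots,z_m)$ be a non-zero homogeneous polynomial of degree $\delta$ that is invariant under simultaneous translation. Let $\ord_I\Phi$ be its order along the diagonal on which the $z_i$, $i\in I$, coincide. The average of $\ord_I\Phi$ over all $I$ of size $s$ is at most $\frac{s(s-1)}{m(m-1)}\delta$.
\end{lemma}

\begin{proof}
Replacing $\Phi$ by the product of its permutations, we may assume that $\ord_I\Phi=\mu_{|I|}$ depends only on $|I|$. We have $\mu_1=0$ and $\mu_m=\delta$. So it suffices to show $(s+1)\mu_s\leq(s-1)\mu_{s+1}$ for $2\leq s<m$.

Let $\Phi_0(z_1,\dots,z_{s+1})$ be the leading form of $\Phi$ at a general point of the diagonal $z_1=\dots=z_{s+1}$. It is a form of degree $\mu_{s+1}$ in the differences of these variables, and it has order at least $\mu_s$ wherever $s$ of them coincide. Hence it has degree at most $\mu_{s+1}-\mu_s$ in each variable. For general $b_i$, substitute $z_i=1/(t-b_i)$. We obtain a non-zero rational function of $t$ with at most $(s+1)(\mu_{s+1}-\mu_s)$ poles, counted with multiplicity. It vanishes to order at least $2\mu_{s+1}$ at infinity. Comparing zeros and poles gives the inequality.
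\end{proof}

\begin{lemma}\label{euclid}
Let $0\leq m\leq m'$, and let $\Psi(p,q)$ be a non-zero polynomial on $S_m\times S_{m'}$ of bidegree $(n_1,n_2)$. If $\Psi(p,q+\ell p)=\Psi(p,q)$ for all $\ell\in S_{m'-m}$, then $m'n_2\leq mn_1$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $\Psi$ is independent of $q$, so $n_2=0$. Let $m\geq1$. The resultant is irreducible, has the same invariance property, and has bidegree $(m',m)$. Dividing by it does not change $mn_1-m'n_2$, so we may assume that it does not divide $\Psi$. Then for some $u\in S_1$, the polynomial $\Psi(up_1,uq_1)$ on $S_{m-1}\times S_{m'-1}$ is non-zero. If $m=1$, this forces $n_2=0$. If $m>1$, induction gives $(m'-1)n_2\leq(m-1)n_1$, hence also $n_2\leq n_1$. Adding the two inequalities proves the claim.
\end{proof}

\begin{proposition}\label{degenerate}
Let $r=d$, and let $F$ be an invariant that is not divisible by $\det(f_0,\dots,f_d)$. Then the numbers $c_k(F)$ satisfy \eqref{secant}.
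\end{proposition}

\begin{proof}
Let $n=\deg F$, $m=h+1$ and $m'=d+2-m\in\{m,m+1\}$.

\emph{Step 1. A general hyperplane in $S_d$ has the form $pS_{m'-2}\oplus qS_{m-2}$, with $p\in S_m$ and $q\in S_{m'}$.}
Since $2m>d$, the values and first derivatives at $m$ distinct points span $S_d^*$. So a general functional has the form $g(u)=\sum_{i=1}^m\lambda_iu(z_i)$, with distinct $z_i$ and non-zero $\lambda_i$. Put $p=\prod_i(x-z_i)$, and choose $q$ with $q(z_i)=1/(\lambda_ip'(z_i))$. Then $g$ kills $pS_{m'-2}$, and it kills $qS_{m-2}$ by the residue theorem. These two spaces meet trivially, and their dimensions add up to $d$.

\emph{Step 2. Choice of a leading term.}
Let $\mathcal U$ be the span of the polynomials $e\mapsto F(Me)$, where $e\in S_d^{\,d}$ and $M$ runs over constant $(d+1)\times d$ matrices. By hypothesis $\mathcal U\neq0$. It is stable under $GL_d$, and its non-zero elements are invariants of degree $n$ with $v_k\geq v_k(F)$. Split $e=(e',e'')$ into $m'-1$ and $m-1$ forms, and grade $\mathcal U$ by the degree in $e''$. Consider the tuples
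$$e=(pu',qu),\qquad u'\in S_{m'-2}^{\,m'-1},\quad u\in S_{m-2}^{\,m-1}.$$
By Step 1, some homogeneous $F'\in\mathcal U$ does not vanish on all of them. Choose one whose degree $n_2$ in $e''$ is minimal.

If $u'$ is a basis of $S_{m'-2}$, then replacing $q$ by $q+\ell p$ replaces $e''$ by $e''+Be'$ for a constant matrix $B$. The difference $F'(e',e''+Be')-F'(e',e'')$ is a sum of elements of $\mathcal U$ of degree less than $n_2$ in $e''$, so it vanishes on our tuples. Thus Lemma~\ref{euclid} applies to $F'(pu',qu)$ for general fixed $u$ and $u'$. It gives
\begin{equation}\label{n2}
n_2\leq\frac{mn}{d+2}.
\end{equation}

\emph{Step 3. The inequality for odd $k=2s-1\le d-1$.}
Put
$$p=\prod_{i=1}^m(x-z_i),\qquad p_i=\frac p{x-z_i},\qquad q=\sum_{i=1}^my_ip_i .$$
For distinct $z_i$, the $p_i$ form a basis of $S_{m-1}$, and the $p_i-p_m$ with $i<m$ form a basis of $S_{m-2}$. Take the entries of $u$ and $u'$ to be general constant linear combinations of the appropriate basis, and set $\Phi(y,z)=F'(pu',qu)$. A general tuple $(p,q,u,u')$ takes this form after we rescale $p$ and reduce $q$ modulo $p$. Hence $\Phi\neq0$ by Step 2.

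The polynomial $\Phi$ is invariant under translation of $z$ and has degree $n_2$ in $y$. Each entry of $(pu',qu)$ is homogeneous of degree $2m-1$ in $(x,y,z)$. So $\Phi$ is homogeneous of degree
$$\delta=n(2m-1-d/2)=m(2m-1)\,c_0(F),$$
where the second equality holds for both $d=2m-2$ and $d=2m-1$.

Choose a monomial $y^b$ whose coefficient $\Phi_b(z)$ in $\Phi$ is non-zero. For $|I|=s$, multiply $y_i$ and $z_i$ by $t$ for all $i\in I$. Then $p,q\in\mm^s$, and the entries of $u$ and $u'$ lie in $\mm^{s-1}$. By \eqref{order} and translation invariance,
$$v_k(F)\leq\sum_{i\in I}b_i+\ord_I\Phi_b .$$
Average over $I$, and apply Lemma~\ref{KM} and then \eqref{n2}:
\begin{align*}
v_k(F)&\leq\frac sm\,n_2+\frac{s(s-1)}{m(m-1)}(\delta-n_2)=\frac{s(m-s)}{mh}\,n_2+\frac{s(s-1)(2m-1)}{h}\,c_0(F)\\
&\leq\Big(\frac{d+1}{d+2}\cdot\frac{s(m-s)}h+\frac{s(s-1)(2m-1)}h\Big)c_0(F)=\Big(\tau_k-\frac{s(m-s)}{h(d+2)}\Big)c_0(F).
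\end{align*}
Since $\lceil k/2\rceil=s$ and $\lceil(d-k)/2\rceil=m-s$, this is the required inequality.

\emph{Step 4. The inequality for even $k=2s$.}
If $d$ is odd, apply Step 3 to $d-k$ and use $c_k(F)=c_{d-k}(F)$. If $d=2h$, then Proposition~\ref{monotone} and Step 3 give
$$h(d+2)\,c_k(F)\geq\frac s{s+1}\,h(d+2)\,c_{k+1}(F)\geq s(h-s)\,c_0(F).\qedhere$$
\end{proof}

\section{Divisor classes and fixed parts}

In this section we construct invariants for which the inequalities of section 2 are equalities, and deduce Theorem~\ref{main}. None of these invariants involves $f_d$, so none is divisible by $\det(f_0,\dots,f_d)$.

\begin{proof}[Proof of Theorem~\ref{classes} for $G_j$, $1\leq j\leq h$]
Put $j'=d-j$. For a factorization $f_0=pq$ with $p\in S_j$ and $q\in S_{j'}$, define
\begin{equation}\label{phi}
\phi=\det(q,xq,\dots,x^jq,f_1,\dots,f_{j'}),\qquad\sigma=\Res(p,q)^{j+1}\phi^{\,j'-j}.
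\end{equation}
The polynomial $\sigma$ is $SL_2$-invariant and has the same degree $j'(j+1)$ in $p$ and in $q$. So it is unchanged by $(p,q)\mapsto(\lambda p,\lambda^{-1}q)$. Let
$$F_j=\sum\sigma,$$
summed over the $\binom dj$ ways of distributing the roots of $f_0$ between $p$ and $q$. This is a rational function of $f$. It is locally bounded, because $\|p\|\,\|q\|/\|pq\|$ is bounded. Hence it is a polynomial. It is $SL_2$-invariant and homogeneous of degree $j'(j+1)+j'(j'-j)=2\tau_{j'}$.

We estimate each term on the $k$-th test arc, for $j\leq k\leq h$. Suppose that $q$ is monic and receives $u$ of the $k$ small roots of $f_0$, so that $k-j\leq u\leq k$. Then $\Res(p,q)$ has order $u(k-u)$. If $x_1,\dots,x_{j'}$ are the roots of $q$, then
$$\phi=\pm\frac{\det\big(f_l(x_i)\big)_{1\leq i,l\leq j'}}{\prod_{i<i'}(x_i-x_{i'})} .$$
At a small root each $f_l$ has order at least $k$. Therefore
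\begin{equation}\label{ordphi}
\ord_t\phi\geq ku-\binom u2,
\end{equation}
and $\sigma$ has order at least
$$\chi(u)=(j+1)\,u(k-u)+(j'-j)\Big(ku-\binom u2\Big).$$

First take $k=j$. The unique term with $u=0$ has order zero, since at $t=0$ the $f_l$ are general elements of $x^jS_{j'}$. For $u>0$ we have $\chi(u)>0$, unless $u=j=j'$. In that case the extra term is obtained by exchanging $p$ and $q$, and it equals the first term because $j^2(j+1)$ is even. Hence $F_j\neq0$ and $v_j(F_j)=0$. It follows that $v_k(F_j)=0$ for all $k\leq j$.

Next take $j<k\leq h$. The function $\chi$ is concave, and its values at the endpoints are
$$\chi(k)=(j'-j)\tau_k,\qquad\chi(k-j)=(j'-j)\tau_k-(d-2k)\tau_j .$$
So $v_k(F_j)\geq\chi(k-j)$. By \eqref{tau}, this says
$$\frac{d+1}2\,c_k(F_j)\leq\tau_{j'}\tau_k-(\tau_{j'}-\tau_j)\tau_k+(\tau_{d-k}-\tau_k)\tau_j=\tau_j\tau_{d-k}.$$
On the other hand, $\frac{d+1}2c_j(F_j)=\tau_j\tau_{j'}$. Proposition~\ref{monotone}, applied to the indices $d-k<j'$, gives $c_k(F_j)/\tau_{d-k}\geq c_j(F_j)/\tau_{j'}$. This is the reverse inequality. By Lemma~\ref{dictionary}, $Z(F_j)$ has class $\frac2{d+1}G_j$.
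\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes} for $G_0$]
Define $g\in S_d^*$ by $g(u)=\det(f_0,\dots,f_{d-1},u)$, and put $g_i=g(x^i)$. Each $g_i$ has degree $d$ in $f$, and has order $\tau_k-(k-i)_+$ on the $k$-th test arc. Put $m=h+1$ and $s=\lceil k/2\rceil$. By Proposition~\ref{degenerate}, it suffices to construct an invariant $F_0$ of $f_0,\dots,f_{d-1}$ that satisfies the reverse of the inequalities \eqref{secant}.

Suppose $d=2h$. Let $F_0=\det(g_{i+l})_{0\leq i,l\leq h}$ be the catalecticant of $g$, the discriminant of the bilinear form $g(uu')$ on $S_h$. It is an invariant of degree $md=h(d+2)$. By convexity,
$$(k-i-l)_+\leq\tfrac12(k-2i)_++\tfrac12(k-2l)_+ .$$
Therefore $v_k(F_0)\geq m\tau_k-\sum_i(k-2i)_+=m\tau_k-s(k+1-s)$. It follows that
$$(d+1)\,c_k(F_0)\leq(d+1)\,s(k+1-s)-m\tau_k=\begin{cases}s(h-s)&\text{if }k=2s,\\ s(m-s)&\text{if }k=2s-1.\end{cases}$$
So $Z(F_0)$ has class $\frac1{d+1}G_0$.

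Suppose $d=2h+1$. The signed maximal minors of the $m\times(m+1)$ matrix $(g_{i+l})$, with $0\leq i\leq h$ and $0\leq l\leq m$, are the coefficients of a form $p\in S_m$. This form, the canonizant, depends $SL_2$-equivariantly on $g$ and satisfies $pS_h\subset\ker g$. For general $f$, the forms $p,xp,\dots,x^hp,f_0,\dots,f_{h-1}$ are a basis of $\ker g$. Hence
$$\det(p,xp,\dots,x^hp,f_0,\dots,f_{h-1},u)=F_0\cdot g(u)\qquad(u\in S_d)$$
for a non-zero rational function $F_0$. The $g_i$ have no common factor, so $F_0$ is a polynomial. It is an invariant of degree $(m^2-1)d+h=mh(d+2)$, and
$$c_0(F_0)=\frac{h(d+2)}2=m^2-\frac{m+1}2 .$$

By the symmetry $k\leftrightarrow d-k$, it is enough to consider $k=2s-1$ with $1\leq s\leq h$. We have $(k-i-l)_+\leq(s-1-i)_++(s-l)_+$. So on the $k$-th test arc, the coefficient of $x^l$ in $p$ has order at least $m\tau_k-s^2+(s-l)_+$. Thus $p=t^{m\tau_k-s^2}\tilde p$ with $\tilde p\in\mm^s$, and $t^{(s-1-i)_+}x^i\tilde p\in\mm^k$. The determinant of $d+1$ forms in $\mm^k$ has order at least $\tau_k$, while $g(x^d)$ has order exactly $\tau_k$. Taking $u=x^d$, we find
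$$v_k(F_0)\geq m(m\tau_k-s^2)-\binom s2 .$$
Since $\tau_k=s(2s-1)$, this gives
$$c_k(F_0)\leq-\frac{m+1}2\,s(2s-1)+ms^2+\binom s2=\frac{s(m-s)}2 .$$
So $Z(F_0)$ has class $\frac12G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal C_i$ be the convex cone of classes $\sum_k b_kE_k$ such that $b_k/\gamma_{ik}\geq b_i/\gamma_{ii}$ for all $k$. We claim that every prime divisor other than $E_i$ lies in $\mathcal C_i$. For boundary divisors this is clear, so consider a prime divisor $Z(F)$. If $i=0$, the claim is Proposition~\ref{degenerate}. If $i\geq1$, the conditions are
\begin{equation}\label{Ci}
b_0\geq\frac{b_i}{\tau_i},\qquad\frac{b_k}{\tau_k}\geq\frac{b_i}{\tau_i}\quad(1\leq k<i),\qquad\frac{b_k}{\tau_{d-k}}\geq\frac{b_i}{\tau_{d-i}}\quad(i<k\leq h).
\end{equation}
They follow from Proposition~\ref{monotone} and the symmetry $c_k(F)=c_{d-k}(F)$.

Put $\lambda=\min_kc_k/\gamma_{ik}$, which is non-negative because $D$ is effective. If a member of $|ND|$ contains $E_i$ with multiplicity $N\mu$, then $D-\mu E_i\in\mathcal C_i$ by the claim. Together with $\mu\geq0$, this gives $\mu\geq c_i-\lambda\gamma_{ii}$. Conversely, all coefficients in
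$$D=\lambda G_i+\sum_{k=0}^h(c_k-\lambda\gamma_{ik})E_k$$
are non-negative. By Theorem~\ref{classes}, this expression gives a member of $|ND|$ that attains the bound, for all sufficiently divisible $N$.

Finally, $\BD$ lies in the union of the boundary and $Z(\det(f_0,\dots,f_d))$. For $r>d$ the latter prime divisor can be replaced by the different prime divisor $Z(\det(f_1,\dots,f_{d+1}))$ of the same class. So there are no other fixed components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moving}]
By Theorem~\ref{main}, an effective class is moving if and only if it lies in $\mathcal C_1\cap\dots\cap\mathcal C_h$ and, when $r=d$, in $\mathcal C_0$. The conditions \eqref{Ci} for all $i\geq1$ are equivalent to $c_1\leq c_0$ together with \eqref{cube}. Under these conditions, $D$ is effective exactly when $c_1\geq0$. The cone $\mathcal C_0$ is defined by \eqref{secant}.

Let $r>d$. A moving class with $c_1=0$ is a multiple of $D_{deg}$. If $c_1>0$, the two inequalities in \eqref{cube} for a given $k$ cannot both be equalities. So the remaining extremal rays are obtained by setting $c_0=c_1$ and choosing one of the two equalities for each of the $h-1$ values of $k$.
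\end{proof}

\section{Degree four}

In this section $d=4$. We use the coordinates suggested by Lemma~\ref{dictionary}:
$$(n,v_1,v_2)=\frac n8H+\Big(\frac n8-v_1\Big)\Delta_1+\Big(\frac n2-v_2\Big)\Delta_2 .$$
The classes computed in \cite[Section 2]{CC} become
$$NI=(12,2,7),\quad TR=(6,1,3),\quad TN=(18,2,10),\quad NL=(21,3,11).$$
We also have $D_{deg}=(5,1,3)$, $P=(8,0,0)$, $R=(8,0,4)$ and $Q=(24,0,14)$. Since $v_3=v_1+n$, Proposition~\ref{monotone} shows that for every $r$, a moving class satisfies
\begin{equation}\label{triangle}
v_1\geq0,\qquad v_2\geq3v_1,\qquad2v_2\leq n+v_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{four} for $r\geq4$]
The inequalities of Corollary~\ref{moving} (i) are \eqref{triangle}, and they cut out $\langle D_{deg},P,R\rangle$. The inequalities \eqref{secant} read $6v_1\leq n$ and $12v_2\leq7n$. Adding them gives $\langle NI,TR,P,R\rangle$. The class $Q$ violates the last inequality in \eqref{triangle}.
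\end{proof}

\begin{remark}
The failure of $Q$ can also be seen on a test curve. Take a general pencil of twisted cubics on a quadric cone, and attach a fixed line at the vertex. Such curves $C$ cover a dense subset of $\Delta_1$. They satisfy $C\cdot H=2$, $C\cdot\Delta_1=-2$ and $C\cdot\Delta_2=4$, so $C\cdot Q=-8$ and $C\cdot R=0$.
\end{remark}

For $r\leq3$, the prime divisors $NI$, $TR$ and $TN$ can be fixed components. We first record a normal form for a general map in $TN$, whose image has one tacnode and one node. Let $z_0,z_1\in S_2$ vanish at the preimages of the tacnode and of the node, respectively. The tangent line at the tacnode and the lines through the node show that
$$\operatorname{span}(f_0,f_1,f_2)=\operatorname{span}(z_0^2,\,z_0z_1,\,z_1z_2)$$
for some $z_2\in S_2$. The map is birational onto its image, so $z_0,z_1,z_2$ form a basis of $S_2$. They satisfy one quadratic relation. It involves $z_2^2$, since $z_0$ and $z_1$ are coprime. After adding a multiple of $z_0$ to $z_2$, we can write it as
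\begin{equation}\label{conic}
\kappa_0z_0^2+\kappa_1z_0z_1+\kappa_2z_1z_2+\kappa_3(z_2^2+\epsilon z_1^2)=0,\qquad\kappa_3\neq0 .
\end{equation}
Here $\epsilon\neq0$, because the $f_l$ have no common zero.

\begin{lemma}\label{curves}
A moving class satisfies $2v_1+3v_2\leq2n$ if $r=3$. It satisfies $7v_1\leq n$ and $2v_1+7v_2\leq4n$ if $r=2$.
\end{lemma}

\begin{proof}
Suppose that a curve has intersection numbers $(a,b_1,b_2)$ with $(H,\Delta_1,\Delta_2)$. Its intersection number with the class $(n,v_1,v_2)$ is
$$\frac{a+b_1+4b_2}8\,n-b_1v_1-b_2v_2 .$$
A moving class is non-negative on irreducible curves that cover a dense subset of a prime divisor. So it suffices to find such curves with numbers $(2,2,3)$ for $NI$, $(1,7,0)$ for $TR$, and $(2,2,7)$ for $TN$.

For $NI$, take a general pencil of curves of type $(2,2)$ with a fixed node on a smooth quadric. Projection from the node turns it into a general pencil of conics. Two members contain a line through the node, and three members are pairs of conics. The numbers are $(2,2,3)$.

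For $TR$, take a general pencil of quartics with a fixed triple point. Each of the seven simple base points gives a member that is the union of a line and a cubic, and there are no other reducible members. The numbers are $(1,7,0)$.

For $TN$, consider the bundle $\mathcal Z=\OO\oplus\OO\oplus\OO(-1)$ on $\PP^1$, with local generators $z_0,z_1,z_2$. Let $\epsilon,\kappa_0,\kappa_1,\kappa_2,\kappa_3$ now be general forms on $\PP^1$ of degrees $2,3,3,2,1$. The four quadrics in \eqref{conic} span a subbundle $\OO^2\oplus\OO(-1)\oplus\OO(-2)$ of $\operatorname{Sym}^2\mathcal Z$. The left side of \eqref{conic} embeds $\OO(-3)$ in this subbundle. The quotient is an extension of $\OO$ by $\OO^2$, hence is trivial.

Let $\zeta$ and $\eta$ be the tautological class and the fiber class on $\operatorname{Proj}\operatorname{Sym}\mathcal Z$, so that $\zeta^3=-1$. Equation \eqref{conic} defines a conic bundle $\Sigma$ of class $2\zeta+3\eta$. Its discriminant
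$$\kappa_0(4\epsilon\kappa_3^2-\kappa_2^2)-\kappa_1^2\kappa_3$$
has seven simple zeros, none of which is a zero of $\epsilon$. The trivial quotient gives three sections of $\OO_\Sigma(2\zeta)$. Their base scheme consists of the two reduced points $z_0=z_2=\epsilon=0$. Blowing up these points gives a family of stable maps with
$$a=(2\zeta)^2(2\zeta+3\eta)-2=2,\qquad b_1=2,\qquad b_2=7 .$$
By the normal form, these families and their $PGL_3$-translates cover a dense subset of $TN$.
\end{proof}

\begin{lemma}\label{sections}
The following classes are represented by effective $\QQ$-divisors with the stated property.

(i) For $r\geq2$, the class $R$, by a divisor with no boundary component.

(ii) For $r=3$, the classes $4NI+R$ and $NI+TR$, by divisors not containing $NI$.

(iii) For $r=2$, the classes $2TN+R$ and $TN+2TR$, by divisors not containing $TN$.
\end{lemma}

\begin{proof}
In (ii) and (iii) we may add boundary divisors, so lower bounds for $v_1$ and $v_2$ are enough.

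\emph{The classes $R$, $4NI+R$ and $2TN+R$.}
Let $f_0,\dots,f_4$ be a basis of $S_4$, and let $g,g',g''$ be the members of the dual basis that correspond to $f_4,f_3,f_2$. Let $\Gamma(u_0,u_1,u_2)$ be the catalecticant of $u_0g+u_1g'+u_2g''$. It is a ternary cubic. On the $k$-th test arc, the value of each dual basis vector on $x^i$ has order at least $-(k-i)_+$. So for $k=1,2$, the coefficients of $\Gamma$ have order at least $-k$.

We define polynomials $\Phi_l$ of degree $l=2,3,4$ in these coefficients. Write $\Gamma(u_0,u_1,0)=\sum_i\Gamma_iu_0^{3-i}u_1^i$ and put $\Phi_2=\Gamma_1^2-3\Gamma_0\Gamma_2$. Let $\Phi_3$ be the determinant of the three binary quadrics $(\partial\Gamma/\partial u_i)(u_0,u_1,0)$. Let $\Phi_4$ be the Aronhold invariant of $\Gamma$.

Their multidegrees in $(g,g',g'')$ are $(4,2,0)$, $(4,4,1)$ and $(4,4,4)$. Each is unchanged when a multiple of one of $g,g',g''$ is added to a later one. By the first fundamental theorem for such invariants \cite[\S13]{G}, each is a polynomial in the coordinates of $g$, $g\wedge g'$ and $g\wedge g'\wedge g''$, here of total degree four. Up to sign, these are the coordinates of $f_0\wedge\dots\wedge f_3$, $f_0\wedge f_1\wedge f_2$ and $f_0\wedge f_1$, divided by $\det(f_0,\dots,f_4)$. Therefore
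$$K_l=\det(f_0,\dots,f_4)^4\,\Phi_l$$
is an $SL_2$-invariant polynomial in $f_0,\dots,f_{5-l}$. It has degree $20-3l$, and satisfies $v_1\geq4-l$ and $v_2\geq12-2l$. For $l=2,3,4$, the resulting triples are
$$(14,2,8)=\tfrac14(4NI+R),\qquad(11,1,6)=\tfrac14(2TN+R),\qquad(8,0,4)=R .$$

At a general point of $NI$, the functional $g$ is a combination of two evaluations. Its bilinear form on $S_2$ has rank two, with kernel spanned by some $p$. Then $\Gamma_0=0$, and $\Gamma_1$ is a non-zero multiple of $g'(p^2)\neq0$. So $K_2$ does not vanish on $NI$.

At a general point of $TN$, use the basis $z_0,z_1,z_2$ of $S_2$. Changing the basis $g,g'$ of the annihilator of $f_0,f_1,f_2$ only rescales $\Phi_3$. So we may assume that the bilinear form of $u_0g+u_1g'$ has matrix
$$\begin{pmatrix}0&0&u_0\\0&u_1&0\\u_0&0&-\epsilon u_1\end{pmatrix}.$$
Up to a common factor, the first two partial derivatives of $\Gamma$ on $u_2=0$ are $-2u_0u_1$ and $-u_0^2$. The coefficient of $u_1^2$ in the third is $-\epsilon g''(z_0^2)\neq0$. So $K_3$ does not vanish on $TN$.

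If $g,g',g''$ are the evaluations at $0,1,2$, then $\Gamma$ is a non-zero multiple of $u_0u_1u_2$, whose Aronhold invariant is non-zero. In this case $f_0(0)=f_1(0)=0$, so $v_1(K_4)=0$. Now \eqref{triangle} gives $v_2(K_4)=4$. Hence $Z(K_4)$ has class $R$.

\emph{The class $NI+TR$.}
Write $f_0=\ell_1\ell_2\ell_3\ell_4$, and take the product of the four determinants $\phi=\det(q,xq,f_1,f_2,f_3)$ with $q=f_0/\ell_i$. It is symmetric and of degree six in each $\ell_i$, so it is an invariant of degree $18$. By \eqref{ordphi}, it has $v_1\geq0+1+1+1=3$ and $v_2\geq2+2+3+3=10$. Note that $(18,3,10)=NI+TR$.

At a general point of $NI$, the $f_l$ span a hyperplane $W=\{u:u(x_1)=\lambda u(x_2)\}$, and $f_0(x_1)\neq0$. If $\phi=0$, then $qS_1\subset W$. This forces $q(x_1)=0$, a contradiction. So the product does not vanish on $NI$.

\emph{The class $TN+2TR$.}
Let $\Theta(f,\ell)$ be the equation of the hypersurface of pairs such that the line $\ell$ passes through a node of the image of $f$. For fixed $\ell$ it defines $NL$. For general $f$ it factors as $\ell(\nu_1)\ell(\nu_2)\ell(\nu_3)$, where the $\nu_i\in\CC^3$ represent the nodes. Fix a general $o\in\CC^3$ and put
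$$\Pi=\prod_{i<j}\det(o,\nu_i,\nu_j)^2 .$$
This is symmetric and of degree four in each $\nu_i$. So it is a rational function of $f$, bounded by a constant times $\|\Theta(f,\cdot)\|^4$. Hence $\Pi$ is an invariant, and $4NL-Z(\Pi)$ is the class of an effective sum of boundary divisors.

Near a general point of $TR$, the three nodes vary holomorphically and coincide along $TR$. So $\Pi$ has order at least six along $TR$. Near a general point of $TN$, two of the nodes are the zeros of the difference of the local graphs of the two tangent branches. We can perturb $f$ so that these branches separate to first order in a parameter $t$. The two nodes then separate like $\pm\sqrt t$, so $\Pi$ has order exactly one along $TN$. Therefore $4NL-6TR-TN=TN+2TR$ has an effective representative that does not contain $TN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four} for $r=2,3$]
By \eqref{known}, an effective class satisfies $6v_1\leq n$ if $r=3$, and $3v_1+3v_2\leq2n$ if $r=2$. Combine this with \eqref{triangle} and Lemma~\ref{curves}. For $r=3$, the five inequalities cut out the cone with rays
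$$(7,1,4),\quad(18,3,10),\quad(6,1,3),\quad(1,0,0),\quad(2,0,1).$$
For $r=2$, the six inequalities cut out the cone with rays
$$(11,1,6),\quad(15,2,8),\quad(21,3,11),\quad(7,1,3),\quad(1,0,0),\quad(2,0,1).$$
These are the rays listed in the theorem. It remains to show that each of them is moving.

Each is a non-negative combination of $P$, $R$, $TR$ and either $NI$ (for $r=3$) or $TN$ (for $r=2$). These classes have representatives without boundary components. For $R$ this is Lemma~\ref{sections} (i). For $P$ we use the invariant $F_2$ of section 3, which involves only $f_0$ and has class $(6,0,0)$. So no boundary divisor lies in the stable base locus of any of the rays. By \eqref{known}, only $NI$, respectively $TR$ and $TN$, remain to be excluded.

Let $r=3$. All five rays lie in $\langle4NI+R,\,NI+TR,\,TR,\,\Delta_1,\,\Delta_2\rangle$. The equation of $TR$ has smaller degree than that of $NI$, so $TR$ does not contain $NI$. Lemma~\ref{sections} (ii) now excludes $NI$.

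Let $r=2$. All six rays lie in $\langle2TN+R,\,TN+2TR,\,TR,\,\Delta_1,\,\Delta_2\rangle$, so Lemma~\ref{sections} (iii) excludes $TN$. They also lie in $\langle NL,TN,\Delta_1,\Delta_2\rangle$. A general quartic in $TR$ has no singular point on a fixed line, so $NL$ does not contain $TR$. This excludes $TR$.
\end{proof}

The divisors $F_j$ involve only $f_0,\dots,f_{d-j}$, and Proposition~\ref{monotone} holds for all $r$. Theorem~\ref{four} shows, however, that new walls appear as soon as $r<d$. We leave the following open.

\begin{question}
Is $\Mov_{d,r}$ a rational polyhedral cone when $d\geq5$ and $2\leq r<d$?
\end{question}

\end{document}
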